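\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\nil}{\langle\rangle}
\newcommand{\stoprule}{\mathfrak{t}}
\newcommand{\runin}[1]{\smallskip\noindent{\bf #1}}

\title{Reachability in Countable MDPs\\ without Countable Additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

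\begin{abstract}
By Ornstein's theorem, memoryless strategies are $\eps$-optimal for reaching a goal in any countable Markov decision process (MDP). The question behind that theorem was posed by Dubins and Savage for transition probabilities that are only \emph{finitely} additive.

We settle it for countable state spaces in that generality.
\begin{enumerate}
\item
Ornstein's theorem fails. There is a countable, finitely additive, leavable MDP in which the goal can be reached with probability one, but every memoryless strategy reaches it with probability zero. The probability remains zero for randomized strategies with a step counter and any finite memory.
\item
A step counter plus $\varphi(t)$ memory modes at time $t$ suffices for $\eps$-optimal play in all countable leavable MDPs if and only if $\varphi(t)\to\infty$.
\item
If the failure of countable additivity comes from finitely many distributions, then uniformly $\eps$-optimal memoryless deterministic strategies exist.
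\end{enumerate}
\end{abstract}

\noindent{\bf Keywords:} Markov decision processes, gambling theory, finite additivity, strategy complexity

\section{Introduction}\label{sec:intro}

\epigraph{It's a poor sort of memory that only works backwards.}{\textit{Lewis Carroll (1871) \cite{Carroll}}}

The White Queen underrates such a memory. We describe a decision problem that is won with probability one by a player who merely keeps a counter running backwards, and reloads it when it hits zero. A player with a finite memory wins it with probability zero, even with the help of a clock and of coin tosses. The problem has countably many states, no opponent and no losing state, and the objective is just to reach a goal. In ordinary probability theory there is no such problem. Ours exists because its transition probabilities are finitely additive.

\runin{Background.}
In a Markov decision process (MDP), a controller observes the current state and selects one of the distributions available there, from which the next state is drawn \cite{Puterman}. Dubins and Savage \cite{DS65} developed the theory of these processes under the name of \emph{gambling houses}. Their distributions, called \emph{gambles}, are finitely additive and defined on all sets of states. This removes all questions of measurability and admits gambles such as a uniformly random integer. Sudderth \cite{Sudderth16} develops dynamic programming on the same basis.\footnote{Finite additivity has also been used to aggregate rewards over time in MDPs with ordinary transition probabilities \cite{FPSV26}. That is a different model.}

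A house is \emph{leavable} if the controller may always stay in the current state. Dubins and Savage asked whether, in leavable houses, one can play nearly optimally with a \emph{memoryless} (or \emph{stationary}) strategy, i.e., one that looks only at the current state. Blackwell \cite{Blackwell67} raised the corresponding question for positive dynamic programming. One may ask for a strategy that is $\eps$-optimal from a given start state, or for one that is \emph{uniformly} $\eps$-optimal from all of them.

\runin{Countability and Countable Additivity.}
Ornstein \cite{Ornstein} proved that uniformly $\eps$-optimal memoryless deterministic (MD) strategies exist if the state space is countable and the gambles are countably additive. He also showed that uniformity can fail on uncountable state spaces, and Blackwell and Ramakrishnan \cite{BR88} showed that it can fail even in Borel houses. For a given start state, memoryless strategies do suffice in measurable, countably additive houses \cite{Sudderth69}. Further positive results are in \cite{DS79}.

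The closest predecessor of our work is an example of Dubins and Sudderth \cite{DS75}. There the goal can be reached with arbitrarily high probability from every state, but from one state every stationary strategy reaches it with probability zero. As far as we know, all of these counterexamples have uncountably many states, and it has remained open whether countability of the state space alone is enough for Ornstein's theorem.

In countable \emph{two-player} games, Kiefer, Mayr, Shirmohammadi and Totzke \cite{KMST24} showed that a step counter plus finite memory is useless for reachability if the opponent has infinitely many choices. Their opponent tailors his play to the strategy that he faces. In an MDP the transition probabilities are fixed in advance, so one choice of gambles has to defeat all strategies at once.

\runin{Our contributions.}
\begin{enumerate}
\item
We construct a countable leavable MDP in which a deterministic strategy reaches the goal with probability one from every state, while, from a certain start state, every randomized strategy with a step counter and finite memory reaches it with probability zero (Theorem~\ref{thm:main}). So the question of Dubins and Savage has a negative answer on countable state spaces, even for a single start state and even if an optimal strategy exists. Compared with \cite{DS75}, the lower bound also extends from stationary strategies to Markov and finite-memory strategies.

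Each state offers at most two gambles besides staying put, which is the least possible. The only source of randomness that is not countably additive can be taken to be a uniformly random integer (Corollary~\ref{cor:lottery}).
\item
We determine exactly how much memory is needed on top of a step counter. Having $\varphi(t)$ modes at time $t$ suffices in all countable leavable MDPs iff $\varphi(t)\to\infty$ (Theorem~\ref{thm:threshold}).
\item
Ornstein's theorem remains true if all gambles are mixtures of countably additive ones and of finitely many fixed finitely additive ones (Theorem~\ref{thm:finite}).
\end{enumerate}
The main tool is a family of ultrafilters, one for each finite word, that describes how to complete the word in a generic way (Theorem~\ref{thm:coherent}). A generic completion of a word is at the same time a generic completion of each of the intermediate prefixes. Thus the completed word does not reveal where the completion began, and the controller has to remember this position.

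\section{Preliminaries}\label{sec:prelim}

We work in ZFC and let $\N=\{0,1,2,\dots\}$. A \emph{charge} on a set $S$ is a finitely additive probability measure $\gamma$ on all subsets of $S$. We write $\gamma(f)$ for the integral of a bounded function $f$, and $\delta_s$ for the point mass at $s$. An ultrafilter $\U$ is identified with a $\{0,1\}$-valued charge, so that $\U(f)$ is the limit of $f$ along $\U$. A property holds for \emph{$\U$-almost all} points if the set of points with this property is in $\U$.

\runin{Finitely Additive MDPs.}
An MDP $\M=(S,\Gamma,\top)$ consists of a countable set $S$ of states, a nonempty set $\Gamma(s)$ of charges on $S$ for each $s\in S$, and a \emph{goal} $\top\in S$ with $\Gamma(\top)=\{\delta_\top\}$. The elements of $\Gamma(s)$ are the \emph{gambles} at $s$, and $\delta_s$ is called the \emph{trivial} gamble at $s$. The MDP is \emph{leavable} if $\delta_s\in\Gamma(s)$ for all $s$. It is \emph{ordinary} if all gambles are countably additive.

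\runin{Strategies.}
A strategy $\sigma$ has a nonempty set $M_t$ of \emph{memory modes} for each time $t\in\N$, and an initial mode $m_0\in M_0$. A \emph{configuration} is a triple $c=(t,s,m)$ with $s\in S$ and $m\in M_t$. It is a \emph{goal configuration} if $s=\top$. In configuration $c$ the strategy selects a gamble $\gamma$ according to a distribution $\alpha_c$ on $\Gamma(s)$. After the next state $s'$ has been drawn from $\gamma$, it selects the next mode according to a distribution $\beta_{c,\gamma,s'}$ on $M_{t+1}$. All these distributions have finite support. For a bounded function $h$ on configurations, the expectation after one step is
\[
(E_\sigma h)(c)=\sum_{\gamma}\alpha_c(\gamma)\int\sum_{m'}\beta_{c,\gamma,s'}(m')\,h(t+1,s',m')\;\gamma(ds').
\]

\runin{Strategy Classes.}
By this definition every strategy may use a \emph{step counter}. It uses a \emph{step counter and finite memory} if $\sup_t|M_t|<\infty$, and it is \emph{Markov} if $|M_t|=1$ for all $t$. It is \emph{memoryless} if it is Markov and $\alpha_c$ depends only on the state. It is \emph{deterministic} if all $\alpha_c$ and $\beta_{c,\gamma,s'}$ are point masses. A \emph{plan} is a deterministic strategy whose mode is the sequence $\rho\in S^t$ of all earlier states. It is given by a map $\pi$ with $\pi(\rho s)\in\Gamma(s)$.

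\runin{Reachability.}
A diffuse gamble may select a number $n$, after which the play walks to the goal in $n$ steps. The goal is then reached for sure, though not within any fixed horizon. For this reason Dubins and Savage evaluate strategies along stop rules, and we use their definition.

A \emph{stop rule} is a prefix-closed set $\stoprule$ of finite sequences of configurations that has no infinite branch. It lists the sequences of future configurations after which the play continues. Let $\stoprule_{c'}=\{\rho\mid c'\rho\in\stoprule\}$. By well-founded recursion, define $p_\emptyset$ as the indicator function of the goal configurations and, for $\stoprule\neq\emptyset$,
\[
p_\stoprule=E_\sigma h,\qquad\text{where } h(c')=p_{\stoprule_{c'}}(c').
\]
The probability of reaching the goal from $c$ is $R_\sigma(c)=\sup_\stoprule p_\stoprule(c)$. The probability of reaching it from a state $s$ is $R_\sigma(0,s,m_0)$. For plans this is the Dubins--Savage utility of the strategy, with the indicator of $\top$ as the utility function. In ordinary MDPs it is the usual reachability probability.

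\runin{Values and $\eps$-optimal Strategies.}
The \emph{value} $\val(s)$ is the supremum, over all strategies, of the probability of reaching the goal from $s$. A strategy is \emph{$\eps$-optimal} from $s$ if it attains at least $\val(s)-\eps$, and \emph{uniformly} $\eps$-optimal if it does so from every state. A function $V:S\to[0,1]$ is \emph{excessive} if $V(\top)=1$ and $\gamma(V)\le V(s)$ for all $s$ and $\gamma\in\Gamma(s)$.

We use the definition of $R_\sigma$ only through the following standard facts (cf.~\cite{DS65}). Appendix~\ref{app:prelim} contains a proof.

\begin{lemma}\label{lem:basic}
Let $\sigma$ be a strategy in an MDP.
\begin{enumerate}
\item
$R_\sigma=E_\sigma R_\sigma$, and $R_\sigma=1$ on goal configurations.
\item
Let $h\ge0$ be a bounded function on configurations such that $h\ge1$ on goal configurations and $h(c)\ge(E_\sigma h)(c)$ whenever $h(c)<1$. Then $R_\sigma\le h$.
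\item
$\val$ is the least excessive function, and for every $\eps>0$ some plan is uniformly $\eps$-optimal.
\end{enumerate}
\end{lemma}

The following result is needed only for Theorem~\ref{thm:finite}.

\begin{theorem}[Ornstein {\cite[Theorem~B]{Ornstein}}]\label{thm:ornstein}
For every ordinary countable MDP and every $\eps>0$ there is a uniformly $\eps$-optimal MD strategy.
\end{theorem}

\section{Coherent Ultrafilters and the MDP $\HH$}\label{sec:construction}

A \emph{word} is a finite sequence $u=u_1\cdots u_{|u|}$ of positive integers, and $\nil$ is the empty word. The \emph{weight} of a letter $n$ is $1/n$, and the weight of a word is the sum of the weights of its letters. A word is \emph{incomplete} if its weight is less than $1$. It is \emph{complete} if its weight is at least $1$ and all its proper prefixes are incomplete. Let $I$ and $W$ be the sets of incomplete and of complete words, and let $T=I\cup W$.

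We write $u\preceq v$ if $u$ is a prefix of $v$, possibly $u=v$. Let $[u,w]=\{v\mid u\preceq v\preceq w\}$ and $w_{<j}=w_1\cdots w_{j-1}$. For $u\in T$, let $I_u$ and $W_u$ be the sets of words in $I$ and in $W$ with prefix $u$. For $N\ge1$ put
\[
W_{u,N}=\{w\in W_u\mid w_j\ge N\text{ for all }j>|u|\}.
\]
This set is nonempty, since one can append copies of $N$ until the word is complete. For $u\in W$ it equals $\{u\}$.

\begin{theorem}\label{thm:coherent}
There is a family $(\U_u)_{u\in T}$ of ultrafilters on $W$ such that, for all $u\in T$,
\begin{description}
\item[(U1)] $W_{u,N}\in\U_u$ for all $N\ge1$;
\item[(U2)] if $A\in\U_u$ then $\{w\in W_u\mid A\in\U_v\text{ for all }v\in[u,w]\}\in\U_u$.
\end{description}
\end{theorem}

Property (U2) resembles idempotence of an ultrafilter on a semigroup, but it concerns all prefixes of $w$ simultaneously. The outline of the proof, which shows that maximal filters with such a property are ultrafilters, follows a known construction of idempotent ultrafilters \cite{Papazyan,DT18}.

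\begin{proof}
Call a family $(\F_u)_{u\in T}$ of proper filters on $W$ \emph{coherent} if it satisfies (U1) and (U2). In a coherent family, $\F_w$ is the principal ultrafilter at $w$ for every $w\in W$.

The filters generated by the decreasing sequences $(W_{u,N})_{N\ge1}$ form a coherent family, because $w\in W_{u,N}$ and $v\in[u,w]$ imply $W_{v,N}\subseteq W_{u,N}$. The componentwise union of a chain of coherent families is coherent. By Zorn's lemma there is a coherent family $(\F_u)$ that is maximal under componentwise inclusion. We show that it consists of ultrafilters. For $B\in\F_u$ we abbreviate
\[
B^u=\{w\in W_u\mid B\in\F_v\text{ for all }v\in[u,w]\}.
\]
Then $B^u\in\F_u$ and $B^u\subseteq B$.

For $A\subseteq W$, $P\subseteq T$ and $v\in T$, let
\[
A(P,v)=\{w\in A\cap W_v\mid[v,w]\subseteq P\}.
\]
We say that $P$ \emph{supports} $A$ if, for every $v\in P$, the set $A(P,v)$ meets every member of $\F_v$.

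\smallskip
\noindent\emph{Claim 1. If $P$ supports $A$, then $A\in\F_v$ for all $v\in P$.}

For $v\in P$ let $\G_v$ be the filter generated by $\F_v$ and $A(P,v)$, which is proper. For $v\notin P$ let $\G_v=\F_v$. The new family inherits (U1), and it inherits (U2) at all $u\notin P$. Let $u\in P$ and $C\in\G_u$, say $C\supseteq B\cap A(P,u)$ with $B\in\F_u$. The set $B^u\cap A(P,u)$ is in $\G_u$. If $w$ is in this set and $v\in[u,w]$, then $v\in P$, $B\in\F_v$ and $A(P,v)\subseteq A(P,u)$, and hence $C\in\G_v$. So $(\G_v)$ is coherent. By maximality $\G_v=\F_v$ for all $v$, and the claim follows.

\smallskip
Now fix $A\subseteq W$. A union of sets that support $A$ again supports $A$, so there is a largest such set $P$. It contains $A$, since $\{w\}$ supports $A$ for each $w\in A$. Let $Q=T\setminus P$.

\smallskip
\noindent\emph{Claim 2. $Q$ supports $W\setminus A$.}

Suppose that the condition fails at $v\in Q$. As $Q\cap A=\emptyset$, this means that $\{w\in W_v\mid[v,w]\subseteq Q\}$ is disjoint from some member of $\F_v$. Therefore
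\[
B=\{w\in W_v\mid[v,w]\cap P\neq\emptyset\}\in\F_v .
\]
Let $Z$ be the set of all $x\in T$ with $v\preceq x$ such that every $y\in[v,x]$ satisfies $y\in Q$ and $B\in\F_y$. Then $v\in Z$. We show that $P\cup Z$ supports $A$, which contradicts the choice of $P$.

Only the words $x\in Z$ need to be checked. Let $C\in\F_x$ and pick $w'\in B^x\cap C^x$. Since $w'\in B$, there is a shortest word $y$ in $[v,w']\cap P$. It properly extends $x$, because $[v,x]\subseteq Q$. Since $w'\in B^x$, all words in $[x,y]\setminus\{y\}$ are in $Z$. Since $w'\in C^x$, we have $C\in\F_y$. As $y\in P$, there is thus a word $w\in C\cap A(P,y)$. It satisfies $[x,w]\subseteq P\cup Z$, so $C$ meets $A(P\cup Z,x)$, as required.

\smallskip
By the two claims, $A\in\F_v$ for all $v\in P$, and $W\setminus A\in\F_v$ for all other $v$. Since $A$ was arbitrary, every $\F_v$ is an ultrafilter.
\end{proof}

From now on we fix such a family. For $z\in I$ and $A\in\U_z$, define the \emph{core} of $A$ at $z$ as
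\[
\{u\in T\mid z\preceq u\text{ and }A\in\U_v\text{ for all }v\in[z,u]\}.
\]

\begin{lemma}\label{lem:core}
\leavevmode
\begin{enumerate}
\item
Let $X$ be the core of $A\in\U_z$ at $z$. Then $z\in X$ and $X\cap W\subseteq A$. Every $u\in X$ satisfies $[z,u]\subseteq X$ and $X\cap W\in\U_u$.
\item
Let $u\in I$, let $B\subseteq I_u$ be a set of words none of which is a prefix of another, and let $A_b\in\U_b$ for each $b\in B$. Then $\U_u$-almost all $w$ have the following property: if $b\in B$ and $b\preceq w$, then $w\in A_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
In item~1, the last assertion is (U2) at $u$, and the others are immediate from the definition.

For item~2, suppose that $C=\bigcup_{b\in B}(W_b\setminus A_b)$ is in $\U_u$. By (U2) there is $w\in C$ with $C\in\U_v$ for all $v\in[u,w]$. Some $b\in B$ lies in $[u,w]$, so $C\in\U_b$. But then $C\cap W_b=W_b\setminus A_b$ is in $\U_b$, a contradiction.
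\end{proof}

\runin{The MDP.}
The controller is shown a complete word and chooses one of its letters. With probability equal to the weight of that letter she reaches the goal. Otherwise the letter and everything to its right is erased, the remaining word is completed generically, and the next round begins. As in the lower bound of \cite{KMST24}, a delay is inserted to make the step counter useless.

\begin{definition}\label{def:H}
The MDP $\HH$ has the goal $\top$, a \emph{draw state} $d_u$ for each $u\in I$, a \emph{delay state} $q_w$ for each $w\in W$, and a \emph{pointer state} $(w,j)$ for each $w\in W$ and $1\le j\le|w|$. The start state is $s_0=d_{\nil}$. Every state has its trivial gamble. The other gambles are as follows (see Figure~\ref{fig:round}).
\begin{itemize}
\item
At $d_u$, the gamble \emph{draw} is the image of $\U_u$ under $w\mapsto q_w$.
\item
At $q_w$, the gamble \emph{enter} moves to $(w,|w|)$ with probability $1/|w|$ and otherwise stays at $q_w$.
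\item
At $(w,j)$ with $j>1$, the gamble \emph{left} moves to $(w,j-1)$.
\item
At $(w,j)$, the gamble \emph{cut} moves to $\top$ with probability $1/w_j$ and otherwise to $d_{w_{<j}}$.
\end{itemize}
\end{definition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,>=stealth,
  st/.style={draw,rounded corners,minimum height=7mm,inner sep=4pt}]
\node[st] (d) at (0,0) {$d_u$};
\node[st] (q) at (2.3,0) {$q_w$};
\node[st] (p) at (4.9,0) {$(w,|w|)$};
\node (dots) at (7.1,0) {$\cdots$};
\node[st] (pj) at (9.1,0) {$(w,j)$};
\node (dots2) at (11.1,0) {$\cdots$};
\node[draw,circle,fill,inner sep=1.2pt] (c) at (9.1,-1.3) {};
\node[st] (g) at (11.6,-1.3) {$\top$};
\node[st] (d2) at (6.1,-1.3) {$d_{w_{<j}}$};
\draw[->] (d) -- node[above] {\small $w\sim\U_u$} (q);
\draw[->] (q) to[loop above] node[above] {\small $1-1/|w|$} (q);
\draw[->] (q) -- node[above] {\small $1/|w|$} (p);
\draw[->] (p) -- node[above] {\small left} (dots);
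\draw[->] (dots) -- node[above] {\small left} (pj);
\draw[->] (pj) -- node[above] {\small left} (dots2);
\draw (pj) -- node[right] {\small cut} (c);
\draw[->] (c) -- node[below] {\small $1/w_j$} (g);
\draw[->] (c) -- node[below] {\small $1-1/w_j$} (d2);
\end{tikzpicture}
\caption{One round in $\HH$. A cut is available at every pointer state, but only one is shown. Trivial gambles are omitted.}
\label{fig:round}
\end{figure}

By (U1), freshly drawn letters are worthless. To win, the controller has to work through the letters that were drawn earlier, from right to left.

\begin{lemma}\label{lem:win}
Some deterministic strategy reaches the goal of $\HH$ with probability $1$ from every state.
\end{lemma}
\begin{proof}
The modes are the natural numbers, with $m_0=0$. At $d_u$ the strategy plays \emph{draw} and sets the mode to $|u|$. The mode changes nowhere else. At $q_w$ it plays \emph{enter}. At $(w,j)$ in mode $m$ it plays \emph{left} if $1\le m<j$, and \emph{cut} otherwise. So the round that starts at $d_u$ cuts the last letter of $u$ if $u\neq\nil$, and the last letter of the drawn word if $u=\nil$.

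The strategy ignores the time, and at draw states it ignores the mode. Hence its probability of reaching the goal from $d_u$ is a number $x_u$ that depends only on $u$. We apply Lemma~\ref{lem:basic}(1). Since $1/|w|>0$, the probability from $q_w$ equals the probability from $(w,|w|)$ in the same mode. If $u=u'n$ with last letter $n$, this gives $1-x_u=(1-1/n)(1-x_{u'})$. By induction, $1-x_u=(1-x_{\nil})\prod_j(1-1/u_j)$ for all $u\in I$. Thus
\[
1-x_{\nil}\ =\ (1-x_{\nil})\cdot\lim_{w\to\U_{\nil}}\ \prod_{j=1}^{|w|}(1-1/w_j)\ \le\ (1-x_{\nil})\cdot e^{-1},
\]
because complete words have weight at least $1$. So $x_{\nil}=1$, and hence $x_u=1$ for all $u$. From a delay or pointer state the strategy makes a cut with probability $1$, which leads to the goal or to a draw state.
\end{proof}

\section{Finite Memory Is Useless in $\HH$}\label{sec:lower}

We first analyze an abstract version of $\HH$, in which the controller has finitely many randomized rules for choosing a letter and may switch between them at will (Theorem~\ref{thm:barren}). Then we show that a step counter and finite memory provide no more than that (Theorem~\ref{thm:main}).

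The idea is easiest to see for a single deterministic rule. Consider the prefixes $v$ of a generic word, in increasing order. Once the rule selects a position inside $v$ for $\U_v$-almost all completions, it keeps selecting that same position for the longer prefixes, by (U2). So the rule can cash in at most one letter from each completion. A randomized rule is harder to control, since it can wait for a very unlikely choice while it cuts near the end of the word. The proof below deals with this by contracting such waiting periods.

\runin{Selectors and Bounds.}
A \emph{selector} $\tau$ assigns to each $w\in W$ numbers $\tau(w,j)\ge0$, for $1\le j\le|w|$, with $\sum_j\tau(w,j)\le1$. Let $\Theta$ be a finite set of selectors and $z\in I$. For $f:I_z\to[0,1]$ and $w\in W_z$ define
\[
\Phi_{\Theta,z}f(w)\ =\ \max_{\tau\in\Theta}\ \sum_{|z|<j\le|w|}\tau(w,j)\Bigl(\frac1{w_j}+f(w_{<j})\Bigr)\ \in[0,2],
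\]
where the maximum over the empty set is $0$. We call $f$ a \emph{$(\Theta,z)$-bound} if
\[
f(u)\ \ge\ \min\{1,\ \U_u(\Phi_{\Theta,z}f)\}\qquad\text{for all }u\in I_z .
\]
The right-hand side is monotone in $f$. By the Knaster--Tarski theorem there is a least $(\Theta,z)$-bound $g_{\Theta,z}$, and it satisfies the inequality with equality. We call $z$ \emph{$\Theta$-barren} if $g_{\Theta,z}(z)=0$. Informally, $g_{\Theta,z}$ bounds the weight that can be cashed in before a letter of $z$ is cut. We will show that all words are barren.

\begin{lemma}\label{lem:uniform}
Let $z$ be $\Theta$-barren, $g=g_{\Theta,z}$, $0<\eta<1$ and $A\in\U_z$. There is a core $X$ at $z$ such that
\begin{itemize}
\item every $w\in X\cap W$ satisfies $w\in A$ and $\Phi_{\Theta,z}g(w)\le\eta$;
\item every $u\in X\cap I$ satisfies $g(u)=\U_u(\Phi_{\Theta,z}g)\le\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
From $g(z)=0$ we get $\U_z(\Phi_{\Theta,z}g)=0$. So the set of all $w\in A\cap W_z$ with $\Phi_{\Theta,z}g(w)\le\eta$ is in $\U_z$. Let $X$ be its core at $z$. By Lemma~\ref{lem:core}(1), the first item holds, and $\U_u(\Phi_{\Theta,z}g)\le\eta<1$ for all $u\in X\cap I$. The second item follows since $g$ satisfies its inequality with equality.
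\end{proof}

We say that a selector $\tau$ \emph{returns} at $z\in I$ if
\[
\lim_{w\to\U_z}\ \sum_{j\le|z|}\tau(w,j)\ >\ 0 .
\]
By coherence, such a selector has a fixed chance of cutting into $z$ every time that it is used. So the expected number of its uses is bounded, and the gain per use can be made small relative to this bound. Errors are balanced against a geometric bound on repetitions in the same way in the proof for safety objectives in \cite{KMST21}.

\begin{lemma}\label{lem:return}
Suppose that $\tau_0\in\Theta$ returns at $z$ and that $z$ is $(\Theta\setminus\{\tau_0\})$-barren. Then $z$ is $\Theta$-barren.
\end{lemma}
\begin{proof}
Let $\Theta'=\Theta\setminus\{\tau_0\}$ and $g=g_{\Theta',z}$. Choose $c\in(0,1)$ such that $\U_z$-almost all $w$ satisfy
\begin{equation}\label{eq:return}
\sum_{j\le|z|}\tau_0(w,j)\ge c .
\end{equation}
Let $\eta>0$ be so small that $K=2\eta/c$ satisfies $\eta+K\le1$. Let $A$ be the set of all $w\in W_z$ that satisfy \eqref{eq:return} and have $1/w_j\le\eta$ for all $j>|z|$. By (U1) we have $A\in\U_z$. Let $X$ be the core given by Lemma~\ref{lem:uniform} for $\Theta'$, $z$, $\eta$ and $A$. Define $f=g+K$ on $X\cap I$ and $f=1$ on the rest of $I_z$.

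Let $w\in X\cap W$. All words $w_{<j}$ with $j>|z|$ are in $X$. Hence, in the maximum that defines $\Phi_{\Theta,z}f(w)$, each selector in $\Theta'$ contributes at most $\Phi_{\Theta',z}g(w)+K$. The selector $\tau_0$ contributes at most
\[
(1-c)(\eta+\eta+K)\ \le\ 2\eta+K-cK\ =\ K .
\]
So $\Phi_{\Theta,z}f\le\Phi_{\Theta',z}g+K$ on $X\cap W$. For $u\in X\cap I$ this set is in $\U_u$, and we obtain $\U_u(\Phi_{\Theta,z}f)\le g(u)+K=f(u)$. Thus $f$ is a $(\Theta,z)$-bound with $f(z)=K$. Since $K$ can be made arbitrarily small, $z$ is $\Theta$-barren.
\end{proof}

\runin{Contracting Barren Words.}
Suppose that some $z_0\in I$ is not $\Theta$-barren, and let
\[
Y=\{u\in I_{z_0}\mid\text{no word in $[z_0,u]$ is $\Theta$-barren}\}.
\]
For $w\in W_{z_0}$ let $b(w)$ be the shortest word in $[z_0,w]$ that is not in $Y$. It is either an incomplete $\Theta$-barren word or $w$ itself. Nothing can be gained beyond a barren word, so we condition each selector on cutting inside $b(w)$. For $\tau\in\Theta$ and $w\in W_{z_0}$ let $a_\tau(w)=\sum_{j\le|b(w)|}\tau(w,j)$. Define the selector $\tau^*$ by
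\[
\tau^*(w,j)=
\begin{cases}
\tau(w,j)/a_\tau(w)&\text{if $w\in W_{z_0}$, $a_\tau(w)>0$ and $j\le|b(w)|$,}\\
0&\text{otherwise,}
\end{cases}
\]
and let $\Theta^*=\{\tau^*\mid\tau\in\Theta\}$. For all $w\in W_{z_0}$ and $j\le|b(w)|$ we have
\begin{equation}\label{eq:condition}
\tau(w,j)=a_\tau(w)\,\tau^*(w,j).
\end{equation}

\begin{lemma}\label{lem:contract}
No word in $Y$ is $\Theta^*$-barren.
\end{lemma}
\begin{proof}
Suppose that $z\in Y$ is $\Theta^*$-barren. Let $f=g_{\Theta^*,z}$ and $\Psi=\Phi_{\Theta^*,z}f$. We construct a $(\Theta,z)$-bound $f'$ with $f'(z)=f(z)=0$. Then $z$ is $\Theta$-barren, which contradicts $z\in Y$.

Let $B=\{b(w)\mid w\in W_z\}\cap I$. The words in $B$ are $\Theta$-barren proper extensions of $z$, none of them is a prefix of another, and $b(w)=b$ for all $b\in B$ and $w\in W_b$. For $b\in B$ let $\eta_b<1$ be the weight of the last letter of $b$, and put
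\[
h_b=\U_b(\Psi),\qquad g_b=g_{\Theta,b}.
\]
Let $X_b$ be the core given by Lemma~\ref{lem:uniform} for $\Theta$, $b$, $\eta_b$ and the set $\{w\in W_b\mid|\Psi(w)-h_b|\le\eta_b\}$, which is in $\U_b$. The sets $X_b$ are disjoint from each other and from $Y$. For $u\in I_z$ define
\[
f'(u)=
\begin{cases}
f(u)&\text{if }u\in Y,\\
\min\{1,\ h_b+\eta_b+g_b(u)\}&\text{if $u\in X_b$ for some $b\in B$,}\\
1&\text{otherwise.}
\end{cases}
\]

We first estimate $\Phi_{\Theta,z}f'(w)$ for $w\in X_b\cap W$. Let $\tau\in\Theta$ and $a=a_\tau(w)$. For $|z|<j\le|b|$ we have $w_{<j}\in Y$. By \eqref{eq:condition}, these positions contribute at most $a\Psi(w)\le a(h_b+\eta_b)$. The positions $j>|b|$ have total mass at most $1-a$ and satisfy $w_{<j}\in X_b$. They contribute at most $(1-a)(h_b+\eta_b)+\Phi_{\Theta,b}g_b(w)$. Therefore
\begin{equation}\label{eq:inside}
\Phi_{\Theta,z}f'(w)\ \le\ h_b+\eta_b+\Phi_{\Theta,b}g_b(w)\ \le\ \Psi(w)+3\eta_b
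\qquad(w\in X_b\cap W).
\end{equation}
If instead $w\in W_z$ and $b(w)=w$, then all $w_{<j}$ with $j>|z|$ are in $Y$, and \eqref{eq:condition} gives
\begin{equation}\label{eq:outside}
\Phi_{\Theta,z}f'(w)\le\Psi(w).
\end{equation}

Now we check that $f'$ is a $(\Theta,z)$-bound. There is nothing to check in the third case of its definition.

Let $u\in X_b\cap I$. Then $X_b\cap W\in\U_u$ and $\U_u(\Phi_{\Theta,b}g_b)=g_b(u)$. The first inequality in \eqref{eq:inside} yields $\U_u(\Phi_{\Theta,z}f')\le h_b+\eta_b+g_b(u)$, as required.

Let $u\in Y\cap I_z$. For every $w\in W_u$, the word $b(w)$ properly extends $u$. Apply Lemma~\ref{lem:core}(2) to $B\cap I_u$ and the sets $X_b\cap W$. It shows that $\U_u$-almost all $w$ satisfy $b(w)=w$ or $w\in X_{b(w)}$. In the latter case, $w\in W_{u,N}$ implies $\eta_{b(w)}\le1/N$. By (U1), \eqref{eq:inside} and \eqref{eq:outside}, we get $\U_u(\Phi_{\Theta,z}f')\le\U_u(\Psi)+3/N$ for every $N$. Hence
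\[
\min\{1,\ \U_u(\Phi_{\Theta,z}f')\}\ \le\ \min\{1,\ \U_u(\Psi)\}\ =\ f(u)\ =\ f'(u).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:barren}
For every finite set $\Theta$ of selectors, every $z\in I$ is $\Theta$-barren.
\end{theorem}
\begin{proof}
We use induction on $|\Theta|$. For $\Theta=\emptyset$ the zero function is a bound. For the step, suppose that $z_0$ is not $\Theta$-barren, and define $Y$ and $\Theta^*$ as above. Note that $z_0\in Y$ and $|\Theta^*|\le|\Theta|$.

No selector $\tau\in\Theta^*$ returns at any $u\in Y$. Indeed, $u$ is $(\Theta^*\setminus\{\tau\})$-barren by the induction hypothesis. If $\tau$ returned at $u$, then $u$ would be $\Theta^*$-barren by Lemma~\ref{lem:return}, contrary to Lemma~\ref{lem:contract}.

Let $f=0$ on $Y$ and $f=1$ on the rest of $I_{z_0}$. If $\tau\in\Theta^*$, $j>|z_0|$ and $\tau(w,j)>0$, then $j\le|b(w)|$ and so $f(w_{<j})=0$. Hence, for $u\in Y$ and $w\in W_{u,N}$,
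\[
\Phi_{\Theta^*,z_0}f(w)\ \le\ \frac1N+\sum_{\tau\in\Theta^*}\ \sum_{j\le|u|}\tau(w,j).
\]
The double sum tends to $0$ along $\U_u$, since no selector in $\Theta^*$ returns at $u$. By (U1) it follows that $\U_u(\Phi_{\Theta^*,z_0}f)=0$ for all $u\in Y$. So $f$ is a $(\Theta^*,z_0)$-bound with $f(z_0)=0$. This contradicts Lemma~\ref{lem:contract}.
\end{proof}

We can now prove the main result. For the lower bound it is enough that the memory is small at infinitely many times. It may be infinite at all other times.

\begin{theorem}\label{thm:main}
The MDP $\HH$ is countable and leavable, and has at most two nontrivial gambles at each state. Moreover:
\begin{enumerate}
\item
Some deterministic strategy reaches the goal with probability $1$ from every state.
\item
Every strategy with $\liminf_{t\to\infty}|M_t|<\infty$ reaches the goal from $s_0$ with probability $0$. In particular, this holds for all randomized strategies that use a step counter and finite memory.
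\end{enumerate}
\end{theorem}
\begin{proof}
Item~1 is Lemma~\ref{lem:win}. For item~2, let $\sigma$ be a strategy, $k\in\N$, and $D\subseteq\N$ an infinite set with $|M_t|\le k$ for all $t\in D$. For $t\in D$ list the modes in $M_t$ as $m_{t,1},\dots,m_{t,k}$, with repetitions if necessary.

The \emph{block} of $w\in W$ consists of $q_w$ and the states $(w,j)$. The play can leave a block only by a cut. All gambles in a block have finite support, so until the next cut the configurations form an ordinary Markov chain. For a configuration $c$ whose state is in the block of $w$, let $\kappa_c(j)$ be the probability that a cut is made and that the first one is made at $(w,j)$.

Let $t_w$ be the largest element of $D$ that is at most $\sqrt{|w|}$, or $\min D$ if there is none. Define $\Theta=\{\tau_1,\dots,\tau_k\}$ by
\[
\tau_i(w,j)=\kappa_{c}(j),\qquad\text{where }c=(t_w,\ q_w,\ m_{t_w,i}).
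\]
Let $g=g_{\Theta,\nil}$. By Theorem~\ref{thm:barren} we have $g(\nil)=0$. For a configuration $c=(t,s,m)$ put
\[
h(c)=
\begin{cases}
1&\text{if }s=\top,\\
g(u)&\text{if }s=d_u,\\
\sum_j\kappa_c(j)\bigl(1/w_j+g(w_{<j})\bigr)&\text{if $s$ is in the block of $w$.}
\end{cases}
\]
Then $0\le h\le2$. We verify that $h(c)\ge(E_\sigma h)(c)$ whenever $h(c)<1$.

Let $s$ be in the block of $w$. Then $h(c)$ is the expectation of a payoff that equals $1/w_j+g(w_{<j})$ if the first cut is made at $(w,j)$, and $0$ if there is no cut. A cut at $(w,j)$ leads to the expected $h$-value $1/w_j+(1-1/w_j)\,g(w_{<j})$, which is at most that payoff. The other gambles stay in the block. So the inequality follows by conditioning on the first step.

Let $s=d_u$ and $g(u)<1$, so that $g(u)=\U_u(\Phi_{\Theta,\nil}g)$. The trivial gamble does not change $h$. Consider the gamble \emph{draw}. By (U1), $|w|$ tends to infinity along $\U_u$. Thus $\U_u$-almost all $w$ satisfy $t+1\le t_w\le\sqrt{|w|}$. Take such a word $w$ and any mode $m'\in M_{t+1}$. Starting from $(t+1,q_w,m')$, the play leaves $q_w$ by time $t_w$ with probability at most $t_w/|w|\le|w|^{-1/2}$. Otherwise, its configuration at time $t_w$ is $(t_w,q_w,m_{t_w,i})$ for some $i$. By the Markov property,
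\[
h(t+1,q_w,m')\ \le\ 2|w|^{-1/2}+\max_i h(t_w,q_w,m_{t_w,i})\ =\ 2|w|^{-1/2}+\Phi_{\Theta,\nil}g(w).
\]
The right-hand side does not depend on $m'$ and tends to $g(u)$ along $\U_u$. So the inequality holds at $c$, however the mode is updated.

Lemma~\ref{lem:basic}(2) now gives $R_\sigma(0,s_0,m_0)\le g(\nil)=0$.
\end{proof}

\begin{remark}
Two nontrivial gambles per state are necessary. If there is at most one, consider the MD strategy that plays it wherever it exists. Its probability of reaching the goal is an excessive function of the state by Lemma~\ref{lem:basic}(1). So this strategy is optimal by Lemma~\ref{lem:basic}(3).
\end{remark}

All draws in $\HH$ can be implemented with a single lottery of a familiar kind. Call a charge on the positive integers \emph{uniform} if it is translation invariant and extends natural density.

\begin{corollary}\label{cor:lottery}
There are a uniform charge $\nu$ and maps $F_u$ from the positive integers to $W$ such that, for every $u\in I$, the ultrafilter $\U_u$ is the image of $\nu$ under $F_u$. Hence Theorem~\ref{thm:main} holds for an MDP in which every gamble either has at most two outcomes or is a function of a uniformly random integer.
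\end{corollary}
\begin{proof}
Let $p_0,p_1,\dots$ enumerate the finite partial functions from $I$ to $W$. The sets
\[
\{n\mid p_n(u)\text{ is defined and lies in }A\}\qquad(u\in I,\ A\in\U_u)
\]
have the finite intersection property, so they are contained in an ultrafilter $\mathcal V$ on $\N$. It is nonprincipal, since no $p_n$ is defined on all of $I$. Let
\[
\nu(J)=\lim_{n\to\mathcal V}\ 2^{-n}\,\bigl|J\cap[2^n,2^{n+1})\bigr| .
\]
This is a uniform charge. For $2^n\le i<2^{n+1}$ let $F_u(i)=p_n(u)$ if this is defined, and an arbitrary complete word otherwise. Then $\nu(F_u^{-1}(A))=1$ for every $A\in\U_u$.
\end{proof}

\section{Upper Bounds on the Strategy Complexity}\label{sec:upper}

We show that Theorem~\ref{thm:main} is tight in two respects. First, its condition on the memory is exact. In a leavable MDP the controller can wait until her memory has grown enough to store the whole history.

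\begin{theorem}\label{thm:threshold}
For every function $\varphi:\N\to\N\setminus\{0\}$ the following are equivalent.
\begin{enumerate}
\item
$\varphi(t)\to\infty$ as $t\to\infty$.
\item
For every countable leavable MDP and every $\eps>0$ there is a uniformly $\eps$-optimal deterministic strategy with $|M_t|\le\varphi(t)$ for all $t$.
\item
In $\HH$, some strategy with $|M_t|\le\varphi(t)$ for all $t$ reaches the goal from $s_0$ with positive probability.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(1)$ follow from Theorem~\ref{thm:main}.

For $(1)\Rightarrow(2)$, let $\pi$ be a uniformly $\eps$-optimal plan, as in Lemma~\ref{lem:basic}(3). Enumerate $S^*$ as $\rho_0,\rho_1,\dots$, where $\rho_0$ is the empty sequence. Put
\[
M_t=\{\rho_i\mid i<\min_{t'\ge t}\varphi(t')\}.
\]
These sets are nested, and their union is $S^*$. The strategy $\sigma$ starts in mode $\rho_0$. In configuration $(t,s,\rho)$, if $\rho s\in M_{t+1}$, it plays $\pi(\rho s)$ and changes the mode to $\rho s$. Otherwise it plays $\delta_s$ and keeps the mode.

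Let $r(\rho,s)$ be the infimum of $R_\sigma(t,s,\rho)$ over all $t$ with $\rho\in M_t$. Then $r(\rho,\top)=1$. From any configuration $(t,s,\rho)$, the strategy plays $\pi(\rho s)$ after finitely many trivial steps. By Lemma~\ref{lem:basic}(1),
\[
r(\rho,s)\ \ge\ \int r(\rho s,s')\ \pi(\rho s)(ds').
\]
Lemma~\ref{lem:basic}(2), applied to $\pi$, yields $R_\pi(0,s,\rho_0)\le r(\rho_0,s)\le R_\sigma(0,s,\rho_0)$ for all $s$.
\end{proof}

Second, a counterexample needs infinitely many different gambles that are not countably additive. This is consistent with Corollary~\ref{cor:lottery}, where the maps $F_u$ produce infinitely many charges on the state space.

\begin{theorem}\label{thm:finite}
Let $\M$ be a countable MDP, and let $\nu_1,\dots,\nu_n$ be charges on its states. Suppose that every gamble is a convex combination of $\nu_1,\dots,\nu_n$ and a countably additive charge. Then $\M$ has a uniformly $\eps$-optimal MD strategy for every $\eps>0$.
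\end{theorem}
\begin{proof}
For each gamble fix a decomposition $\gamma=\mu_\gamma+\sum_i a_{\gamma,i}\nu_i$, where $\mu_\gamma$ is a countably additive measure and $a_{\gamma,i}\ge0$. For $\delta_\top$ take all $a_{\gamma,i}=0$. Obtain an ordinary MDP $\M'$ by adding absorbing states $e_1,\dots,e_n$ and replacing each $\nu_i$ by $\delta_{e_i}$. We name the gambles of $\M'$ by those of $\M$, so that MD strategies transfer between the two.

For $x\in[0,1]^n$, consider the payoff in $\M'$ that is $1$ on reaching $\top$, is $x_i$ on reaching $e_i$, and is $0$ otherwise. This is a reachability probability if we let $e_i$ lead to $\top$ with probability $x_i$ and to a losing sink otherwise. Let $V_x:S\to[0,1]$ be its value. The expected payoff of every strategy is monotone in $x$ and $1$-Lipschitz in $x$ for the maximum norm. The same therefore holds for $V_x$ and for the map $G:[0,1]^n\to[0,1]^n$ with $G(x)_i=\nu_i(V_x)$.

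For $0<\lambda<1$ the contraction $(1-\lambda)G$ has a fixed point $x^\lambda$. Along some sequence $\lambda\to0$ these points converge to a limit $x^*$, and $G(x^*)=x^*$. For $\gamma\in\Gamma(s)$ we get
\[
\gamma(V_{x^*})\ =\ \mu_\gamma(V_{x^*})+\sum_i a_{\gamma,i}\,x_i^*\ \le\ V_{x^*}(s),
\]
where the inequality is Lemma~\ref{lem:basic}(3) for $\M'$. So $V_{x^*}$ is excessive in $\M$, and $\val\le V_{x^*}$.

Choose $\lambda$ such that $x=x^\lambda$ satisfies $\|x-x^*\|_\infty\le\eps/3$, and let $\eta=\lambda\eps/3$. By Theorem~\ref{thm:ornstein} there is an MD strategy $\sigma$ that is uniformly $\eta$-optimal in $\M'$ for the payoff given by $x$. Let $R(s)$ be its probability of reaching the goal from $s$ in $\M$, and let $y_i=\nu_i(R)$. By Lemma~\ref{lem:basic}(1),
\[
R(s)=\mu_{\sigma(s)}(R)+\sum_i a_{\sigma(s),i}\,y_i\quad\text{for all }s,\qquad R(\top)=1 .
\]
The least nonnegative solution of this linear system is the expected payoff of $\sigma$ in $\M'$ for the vector $y$. With $\Delta=\max\{0,\ \max_i(x_i-y_i)\}$ it follows that
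\begin{equation}\label{eq:deficit}
R\ \ge\ V_x-\eta-\Delta .
\end{equation}

It remains to bound $\Delta$. If $\Delta>0$, pick $i$ with $\Delta=x_i-y_i$. Integrating \eqref{eq:deficit} with respect to $\nu_i$ gives $y_i\ge G(x)_i-\eta-\Delta$, that is, $x_i\ge G(x)_i-\eta$. Since $x_i=(1-\lambda)G(x)_i$, we obtain $\lambda G(x)_i\le\eta$. Hence $\Delta\le x_i\le G(x)_i\le\eps/3$. In either case, \eqref{eq:deficit} yields $R\ge V_{x^*}-\eps\ge\val-\eps$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Ornstein's theorem needs countable additivity as well as a countable state space. Without countable additivity, even a step counter plus finite memory can be worthless for reachability, while any memory that tends to infinity suffices in leavable MDPs. The lower bound carries over to all objectives that subsume reachability, such as B\"uchi and parity objectives, and to positive total reward.

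Our proof relies on specially constructed ultrafilters. We do not know for which lotteries $\nu$ a counterexample can be built from ordinary gambles and images of $\nu$. In particular, we do not know whether this is possible for every $\nu$ that is not countably additive.

\begin{thebibliography}{99}

\bibitem{Blackwell67}
D.~Blackwell.
Positive dynamic programming.
In \emph{Proc.\ Fifth Berkeley Symposium on Mathematical Statistics and Probability}, pages 415--418, 1967.

\bibitem{BR88}
D.~Blackwell and S.~Ramakrishnan.
Stationary plans need not be uniformly adequate for leavable, Borel gambling problems.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 102:1024--1027, 1988.

\bibitem{Carroll}
L.~Carroll.
\emph{Through the Looking-Glass}.
Macmillan, 1871.

\bibitem{DT18}
M.~Di~Nasso and E.~Tachtsis.
Idempotent ultrafilters without Zorn's Lemma.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 146, 2018. arXiv:1701.03301.

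\bibitem{DS65}
L.~E. Dubins and L.~J. Savage.
\emph{How to Gamble If You Must: Inequalities for Stochastic Processes}.
McGraw-Hill, 1965.

\bibitem{DS75}
L.~E. Dubins and W.~D. Sudderth.
An example in which stationary strategies are not adequate.
\emph{Ann.\ Probab.}, 3(4):722--725, 1975.

\bibitem{DS79}
L.~E. Dubins and W.~D. Sudderth.
On stationary strategies for absolutely continuous houses.
\emph{Ann.\ Probab.}, 7(3):461--476, 1979.

\bibitem{FPSV26}
J.~Flesch, A.~Predtetchinski, W.~D. Sudderth, and X.~Venel.
Optimal strategies in Markov decision processes with finitely additive evaluations.
arXiv:2603.04226, 2026.

\bibitem{KMST21}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
Transience in countable MDPs.
In \emph{CONCUR}, LIPIcs 203, 2021. arXiv:2012.13739.

\bibitem{KMST24}
S.~Kiefer, R.~Mayr, M.~Shirmohammadi, and P.~Totzke.
Strategy complexity of reachability in countable stochastic 2-player games.
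\emph{Dynamic Games and Applications}, 2024. arXiv:2203.12024.

\bibitem{Ornstein}
D.~Ornstein.
On the existence of stationary optimal strategies.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 20:563--569, 1969.

\bibitem{Papazyan}
T.~Papazyan.
The existence of almost translation invariant ultrafilters on any semigroup.
\emph{Proc.\ Amer.\ Math.\ Soc.}, 107, 1989.

\bibitem{Puterman}
M.~L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 1994.

\bibitem{Sudderth69}
W.~D. Sudderth.
On the existence of good stationary strategies.
\emph{Trans.\ Amer.\ Math.\ Soc.}, 135:399--414, 1969.

\bibitem{Sudderth16}
W.~D. Sudderth.
Finitely additive dynamic programming.
\emph{Math.\ Oper.\ Res.}, 41:92--108, 2016.

\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
\emph{Item 1.}
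On goal configurations we have $R_\sigma\ge p_\emptyset=1$. For $\stoprule\neq\emptyset$, monotonicity of $E_\sigma$ gives $p_\stoprule\le E_\sigma R_\sigma$. We also have $p_\emptyset\le E_\sigma R_\sigma$, since the goal is absorbing. Hence $R_\sigma\le E_\sigma R_\sigma$.

Conversely, let $\eps>0$. For each configuration $c'$ choose a stop rule $\stoprule^{c'}$ with $p_{\stoprule^{c'}}(c')\ge R_\sigma(c')-\eps$. Let $\stoprule$ consist of the empty sequence and all sequences $c'\rho$ with $\rho\in\stoprule^{c'}$. This set is prefix-closed and has no infinite branch, and $\stoprule_{c'}=\stoprule^{c'}$. So $R_\sigma\ge p_\stoprule\ge E_\sigma R_\sigma-\eps$.

\smallskip
\emph{Item 2.}
We show $p_\stoprule\le h$ by well-founded induction on $\stoprule$. For $\stoprule=\emptyset$ this holds by assumption. Let $\stoprule\neq\emptyset$. If $h(c)\ge1$ then $p_\stoprule(c)\le1\le h(c)$. Otherwise, the induction hypothesis for the rules $\stoprule_{c'}$ gives $p_\stoprule(c)\le(E_\sigma h)(c)\le h(c)$.

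\smallskip
\emph{Item 3.}
If $V$ is excessive, then item~2 applies to $h(t,s,m)=V(s)$ and every strategy. So $\val\le V$.

Let $V'(s)$ be the supremum, over all plans, of the probability of reaching the goal from $s$. Let $\gamma\in\Gamma(s)$ and $\eps>0$. For each state $s'$ choose a plan $\pi_{s'}$ that attains at least $V'(s')-\eps$ from $s'$. Consider the plan that first plays $\gamma$ and then follows $\pi_{s'}$ from the state $s'$ that was drawn. By item~1 it attains at least $\gamma(V')-\eps$ from $s$. Thus $V'$ is excessive, and so $\val\le V'\le\val$. Finally, the plan that follows $\pi_s$ whenever the start state is $s$ is uniformly $\eps$-optimal.
\end{proof}

\end{document}
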